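\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Optimal location of Maxwell eigenvalues]{Optimal location of the eigenvalues for Maxwell's equations with dissipative boundary conditions}
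\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ be the generator of the semigroup of Maxwell's equations in an exterior domain $\Omega\subset\R^3$ with the boundary condition $E_{tan}-\gamma(x)(\nu\wedge B_{tan})=0$, $\gamma>0$. For $\gamma$ nowhere equal to $1$ we prove that every non-real eigenvalue of $G_b$ satisfies $|\re\lambda|e^{\ell|\re\lambda|}\le C|\lambda|$, where $\ell$ is the length of the shortest chord of $\Omega$ leaving the boundary at the Brewster angle. If there is no such chord, the non-real eigenvalues lie in a strip. An example shows that the logarithmic region is optimal up to the value of $C$. The assumption on $\gamma$ cannot be dropped: outside a torus with $\gamma\equiv1$, every sector of the left half plane contains infinitely many eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega=\R^3\setminus\bar K$. Given a positive function $\gamma\in C^\infty(\Gamma)$, we study the mixed problem
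\begin{equation}\label{mixed}
\begin{aligned}
&\pa_tE=\curl B,\qquad \pa_tB=-\curl E\quad\text{in }\R_t^+\times\Omega,\\
&E_{tan}-\gamma(x)(\nu\wedge B_{tan})=0\quad\text{on }\R_t^+\times\Gamma .
\end{aligned}
\end{equation}
The unit normal $\nu$ points into $\Omega$, and $u_{nor}=u\cdot\nu$, $u_{tan}=u-u_{nor}\nu$. The problem defines a contraction semigroup $e^{tG_b}$ on $(L^2(\Omega))^6$. The smooth fields with bounded support satisfying the boundary condition form a core of $G_b$.

Colombini, Petkov and Rauch \cite{CPR1} showed that every point of the spectrum of $G_b$ in $\{\re z<0\}$ is an isolated eigenvalue of finite multiplicity. Below, \emph{eigenvalue} always means an eigenvalue in this half plane. Each one produces an asymptotically disappearing solution of \eqref{mixed} and prevents the completeness of the wave operators. In \cite[Theorem 1.1]{CPR2} the same authors proved that if $\gamma$ is nowhere equal to $1$, then for all $\ep>0$ and $N$ the eigenvalues belong to the union of
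$$
\Lambda_\ep=\{|\re z|\le C_\ep(|\im z|^{1/2+\ep}+1)\},\qquad
\mathcal R_N=\{|\im z|\le C_N(|\re z|+1)^{-N}\}.
$$
To our knowledge this location has not been improved for general obstacles. A Weyl formula for the eigenvalues near the negative axis was obtained in \cite{CP} for the ball and by Petkov \cite{P2} in general.

We replace $\mathcal R_N$ by the real axis and $\Lambda_\ep$ by an optimal logarithmic region. Put $\gamma_*=\min\{\gamma,1/\gamma\}$. We call $(x,\xi)\in\Gamma\times\mathbb S^2$ a \emph{Brewster vector} if $\xi\cdot\nu(x)=\gamma_*(x)$. At this angle of incidence one of the two polarizations is not reflected. Define
$$
\ell=\inf\{t>0:\ x+t\xi\in\Gamma\ \text{ for some Brewster vector }(x,\xi)\}\in(0,\infty].
$$
For a convex obstacle $\ell=\infty$. Our main result reads as follows.

\begin{theorem}\label{main}
Suppose that $\gamma(x)\ne1$ for all $x\in\Gamma$. There is $C>0$ such that every eigenvalue of $G_b$ outside the region
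$$
\Lambda=\begin{cases}
\{z\in\C:\ |\re z|\,e^{\ell|\re z|}\le C|z|\}&\text{if }\ell<\infty,\\
\{z\in\C:\ |\re z|\le C\}&\text{if }\ell=\infty
\end{cases}
$$
is real and semisimple.
\end{theorem}

Thus the large non-real eigenvalues satisfy $|\re\lambda|\le\ell^{-1}(\log|\lambda|-\log\log|\lambda|)+O(1)$. Moreover, all but finitely many of the eigenvalues counted in \cite{P2} are real. The next result shows that a strip does not suffice in general, and that neither the factor $\ell^{-1}$ nor the term $\log\log|\lambda|$ can be improved.

\begin{theorem}\label{sharp}
There exist $K$ and $\gamma$, with $0<\gamma<1$ and $\ell<\infty$, for which $G_b$ has eigenvalues $\lambda_n$ such that
$$
\im\lambda_n\to\infty,\qquad |\re\lambda_n|\,e^{\ell|\re\lambda_n|}\ge c|\lambda_n|,\quad c>0.
$$
Moreover, for every constant $\gamma\ne1$ there is an obstacle with a sequence of non-real eigenvalues $\lambda_n\to\infty$ such that $|\re\lambda_n|\ge c\log|\lambda_n|$.
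\end{theorem}

For the ball with $\gamma\equiv1$ there are no eigenvalues \cite[Proposition 4.1]{CPR2}, so one might hope to remove the assumption $\gamma\neq1$. This is impossible, even for the region $\Lambda_\ep\cup\mathcal R_N$.

\begin{theorem}\label{torus}
Let $\gamma\equiv1$, $a>1$ and $K=\{(\sqrt{x_1^2+x_2^2}-a)^2+x_3^2<1\}$. For $m,n\in\Z$ set
$$
\zeta_{m,n}=\frac{mI_1+2\pi\ii n}{I_2},\qquad
I_1=\int_0^{2\pi}\frac{dy}{a+\cos y},\qquad
I_2=\int_0^{2\pi}\Bigl(\frac a{a+\cos y}\Bigr)^{1/2}dy .
$$
For every $\delta>0$ there is $C_\delta$ such that, whenever $|\arg\zeta_{m,n}|\le\pi/4-\delta$ and $|\zeta_{m,n}|\ge C_\delta$, the operator $G_b$ has an eigenvalue $\lambda$ with $|\lambda+\zeta_{m,n}^2|\le C_\delta$. In particular, every open sector of $\{\re z<0\}$ contains infinitely many eigenvalues.
\end{theorem}

The analogous problem for the wave equation was studied by Majda \cite{M} and Petkov \cite{P1}. The preprint \cite{P3} treats that equation for strictly convex obstacles and $0<\gamma<1$, and expresses the expectation that for general obstacles the eigenvalues lie in a strip. By Theorem \ref{sharp} the corresponding statement for the non-real Maxwell eigenvalues is false. Closest to our method is the work of Vodev \cite{V}. He approximated the scalar Dirichlet-to-Neumann map outside a strip, with an error $O(h+e^{-c|\re\lambda|})$ in the hyperbolic region (in our notation), where $c>0$ is unspecified. He deduced a logarithmic bound for transmission eigenvalues and noted that the regions of \cite{P1} can be improved. The role of chord lengths and reflection coefficients appears in Galkowski's quantum Sabine law \cite{G}.

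In Section 2 we derive boundary equations for $E_{tan}$ and $E_{nor}$, as in \cite{CPR2}, and study them by Rellich identities. Section 3 starts from the classical fact that non-real eigenvalues of an operator symmetric for an indefinite form have neutral eigenvectors. Here this means $\|E\|=\|B\|$. Together with a sharp bound for the Dirichlet problem, it forces $E_{nor}$ to carry a fixed part of the trace of $E$. This component is concentrated at the Brewster vectors, and we propagate it along the corresponding rays. To reach the exact length $\ell$ we localize at the scale $1/|\re\lambda|$ and prove that $E$ is exponentially small near the glancing set. Theorems \ref{sharp} and \ref{torus} are proved in the Appendix, where eigenvalues are produced by the maximum principle, in the spirit of \cite{SV,TZ}.

\section{Equations on the boundary}

Write
$$
s=-\lambda=\sigma+\ii\tau,\qquad h=1/|s|,\qquad\omega=hs,\qquad L=s^2-\Delta,\qquad H=-B,
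$$
and assume $\sigma\ge1$. Positive constants $c,C$ do not depend on $s$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$, the spaces $H^k_h$ are the semi-classical Sobolev spaces, and
$$\|v\|_s^2=\|\nabla v\|^2+|s|^2\|v\|^2 .$$
Let $d(x)=\dist(x,K)$ and extend $\nu$ near $\Gamma$ as $\nabla d$. For a smooth tangential field $g$ consider the $L^2$ solutions of
\begin{equation}\label{bvp}
sE=\curl H,\quad sH=-\curl E\quad\text{in }\Omega,\qquad E_{tan}+\gamma\,\nu\wedge H=g\quad\text{on }\Gamma .
\end{equation}
They satisfy $\dive E=\dive H=0$ and $LE=LH=0$, and the eigenfunctions correspond to $g=0$. The problem is coercive on divergence free fields \cite{CPR1}, so by elliptic regularity the solutions belong to every $H^k(\Omega)$. If $-s$ is not an eigenvalue, it lies in the resolvent set of $G_b$. Extending $g$ to $\Omega$ and applying the resolvent, we see that \eqref{bvp} then has a unique solution, holomorphic in $s$ together with its traces.

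The substitution $(E,H)\mapsto(H,-E)$ preserves the equations and, where $g=0$, replaces $\gamma$ by $1/\gamma$. We refer to it as \emph{duality}. We shall also use the identity
\begin{equation}\label{poynting}
\dive(H\wedge\bar E)=s|E|^2+\bar s|H|^2 .
\end{equation}

On an open part of $\Gamma$ where $g=0$ we have $sE_{nor}=-\dive_\Gamma(\nu\wedge H)=\dive_\Gamma(\gamma^{-1}E_{tan})$. Hence
\begin{equation}\label{divtan}
\dive_\Gamma E_{tan}=s\gamma E_{nor}+\gamma^{-1}\nabla_\Gamma\gamma\cdot E .
\end{equation}
Moreover $0=\dive E=\pa_\nu E_{nor}+(\dive\nu)E_{nor}+\dive_\Gamma E_{tan}$ and
$$s\gamma^{-1}E_{tan}=\nu\wedge\curl E=\nabla_\Gamma E_{nor}-\pa_\nu E_{tan}-SE,$$
where $S$ is the Hessian of $d$. With $Z=-(\dive\nu)\nu-\gamma^{-1}\nabla_\Gamma\gamma$ we obtain
\begin{equation}\label{bc}
\pa_\nu E_{nor}+s\gamma E_{nor}=Z\cdot E,\qquad
\pa_\nu E_{tan}+s\gamma^{-1}E_{tan}-\nabla_\Gamma E_{nor}=-SE .
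\end{equation}

Fix a real vector field $X\in C_0^\infty(\bar\Omega)$ with $|X|\le1$ and $X=\nu$ near $\Gamma$, and write $Xv=X\cdot\nabla v$. For $v,f\in H^2(\Omega)$, integration by parts gives
\begin{align}
\re\int_\Omega Lv\,\overline{sv}&=\sigma\|v\|_s^2+\re\int_\Gamma\pa_\nu v\,\overline{sv},\label{en}\\
2\re\int_\Omega Lv\,\overline{Xv}&=\int_\Gamma\bigl(|\pa_\nu v|^2-|\nabla_\Gamma v|^2+|sv|^2\bigr)+4\sigma\re\int_\Omega sv\,\overline{Xv}+O(\|v\|_s^2),\label{rel}\\
\int_\Omega(Lf\,Xv+Lv\,Xf)&=\int_\Gamma\bigl(\pa_\nu f\,\pa_\nu v-\nabla_\Gamma f\cdot\nabla_\Gamma v-s^2fv\bigr)+O(\|f\|_s\|v\|_s).\label{bil}
\end{align}
In \eqref{rel} we used $s^2=2\sigma s-|s|^2$. In particular,
\begin{equation}\label{rel2}
\bigl|\,\|\pa_\nu v\|_\Gamma^2-\|\nabla_\Gamma v\|_\Gamma^2\bigr|\le\|sv\|_\Gamma^2+C(\sigma\|v\|_s+\|Lv\|)\|v\|_s .
\end{equation}
The exact leading constant in the next lemma will be essential.

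\begin{lemma}\label{poisson}
If $u\in H^2(\Omega)$ and $Lu=0$, then $2\sigma\|u\|^2\le(1+C/\sigma)\|u\|_\Gamma^2$.
\end{lemma}

\begin{proof}
Solve $Lv=\bar u$, $v|_\Gamma=0$. By \eqref{en}, $\|v\|_s\le\|u\|/\sigma$. Adding \eqref{rel} to twice \eqref{en} and using $|Xv|\le|\nabla v|$, we get
$$
\|\pa_\nu v\|_\Gamma^2+2\sigma\|Xv+sv\|^2\le2\|u\|\,\|Xv+sv\|+C\sigma^{-2}\|u\|^2 .
$$
Hence $\|\pa_\nu v\|_\Gamma^2\le(\frac1{2\sigma}+\frac C{\sigma^2})\|u\|^2$. Since $\|u\|^2=\int_\Gamma u\,\pa_\nu v$ by Green's formula, the lemma follows.
\end{proof}

For $\beta\in C^\infty(\Gamma)$ put $P_\beta=-h^2\Delta_\Gamma+\omega^2(1-\beta^2)$.

\begin{lemma}\label{scalar}
For $f\in H^2(\Omega)$,
$$
\|P_\beta f\|_{H_h^{-1}(\Gamma)}\le Ch\|\pa_\nu f+s\beta f\|_\Gamma+Ch\sigma^{-1/2}(\|Lf\|+\|f\|_s).
$$
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\Gamma)$, $\|\varphi\|_{H^1_h}=1$, and solve $Lv=0$, $v|_\Gamma=\varphi$. By \eqref{en}, $\sigma\|v\|_s^2\le|s|\,\|\pa_\nu v\|_\Gamma$. Then \eqref{rel2} gives $\|\pa_\nu v\|_\Gamma\le C|s|$, and so $\|v\|_s\le C|s|\sigma^{-1/2}$. Extend $\beta$ to a function in $C_0^\infty(\bar\Omega)$ with $\pa_\nu\beta|_\Gamma=0$. Modulo terms bounded by $C|s|\,\|\pa_\nu f+s\beta f\|_\Gamma+C(\|Lf\|+\|f\|_s)\|v\|_s$ we have
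$$
\int_\Gamma(\nabla_\Gamma f\cdot\nabla_\Gamma\varphi+s^2f\varphi)\equiv\int_\Gamma\pa_\nu f\,\pa_\nu v\equiv-s\int_\Gamma\beta f\,\pa_\nu v\equiv-s\int_\Gamma\beta\varphi\,\pa_\nu f\equiv s^2\int_\Gamma\beta^2f\varphi .
$$
The first step is \eqref{bil}, and the third is Green's formula for $\beta f$ and $v$. Now multiply by $h^2$.
\end{proof}

We need estimates that survive a small perturbation of the equations. Let $1/\sigma\le\ep\le1/2$. A field $U\in H^2(\Omega;\C^3)$ is called an \emph{$\ep$-solution} if $\|LU\|\le\ep\sigma\|U\|_s$ and
$$
\|\pa_\nu U_{nor}+s\gamma U_{nor}\|_\Gamma+\|\pa_\nu U_{tan}+s\gamma^{-1}U_{tan}-\nabla_\Gamma U_{nor}\|_\Gamma\le\ep|s|\,\|U\|_\Gamma .
$$
By \eqref{bc}, for large $\sigma$ the electric field of an eigenfunction is a $(C/\sigma)$-solution.

\begin{proposition}\label{apriori}
Let $0<\gamma<1$. With constants independent of $\ep$, every $\ep$-solution satisfies
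\begin{gather}
h\|\nabla U\|_\Gamma+h\sigma^{1/2}\|U\|_s\le C\|U\|_\Gamma,\label{ap1}\\
\|P_\gamma U_{nor}\|_{H_h^{-1}(\Gamma)}\le C\ep\|U\|_\Gamma.\label{ap2}
\end{gather}
If moreover $\re\omega^2\le-1/2$ and $\ep$ is small enough, then
\begin{equation}\label{ap3}
\|U\|_\Gamma\le C\|U_{nor}\|_\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{en}, $\sigma\|U\|_s^2\le2|s|\,\|\pa_\nu U\|_\Gamma\|U\|_\Gamma$. We may therefore assume $\|U\|_\Gamma=1$. The function $w=X\cdot U$ satisfies $\|w\|_s\le C\|U\|_s$, $\|Lw\|\le C\ep\sigma\|U\|_s$ and $\|\pa_\nu w\|_\Gamma\le C|s|$. So \eqref{rel2} yields
$$\|\nabla_\Gamma w\|_\Gamma^2\le C|s|^2+C|s|\,\|\pa_\nu U\|_\Gamma.$$
Since $\|\pa_\nu U\|_\Gamma\le C|s|+\|\nabla_\Gamma w\|_\Gamma$, we get $\|\pa_\nu U\|_\Gamma\le C|s|$. Applying \eqref{rel2} to the components of $U$ completes the proof of \eqref{ap1}. Lemma \ref{scalar} with $f=w$ then gives \eqref{ap2}.

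Pairing $P_\gamma w$ with $w$, we find $h\|\nabla_\Gamma w\|_\Gamma\le\|w\|_\Gamma+C\sqrt\ep$. Hence
$$h\|\pa_\nu U+s\gamma^{-1}U\|_\Gamma\le C(\|w\|_\Gamma+\sqrt\ep).$$
Apply Lemma \ref{scalar} with $\beta=1/\gamma$ to the Cartesian components of $U$. For $\re\omega^2\le-1/2$ we obtain
$$
\tfrac12\min_\Gamma(\gamma^{-2}-1)\le\re\langle P_{1/\gamma}U,U\rangle_\Gamma\le C(\|w\|_\Gamma+\sqrt\ep),
$$
which proves \eqref{ap3}.
\end{proof}

\section{Eigenvalue-free regions}

Since $\Gamma$ is connected, duality allows us to assume $0<\gamma<1$. In this section $-s$ is an eigenvalue which is non-real or not semisimple. After a complex conjugation, $\tau\ge0$. Any given strip $\{|\re z|\le\sigma_0\}$ lies in $\Lambda$ when $C$ is large. We therefore suppose $\sigma\ge\sigma_0$, where $\sigma_0$ will be increased a finite number of times.

\begin{lemma}\label{neutral}
There is an eigenfunction with $\|E\|_\Gamma=1$ and $\|E_{nor}\|_\Gamma\ge c$. Moreover, $\sigma^2h\le C$.
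\end{lemma}

\begin{proof}
Integrating \eqref{poynting}, for every eigenfunction we get
\begin{equation}\label{balance}
s\|E\|^2+\bar s\|H\|^2=\int_\Gamma\gamma^{-1}|E_{tan}|^2 .
\end{equation}
If $\tau\ne0$, the imaginary part gives $\|E\|=\|H\|$. If $\tau=0$, choose an eigenfunction of the form $u=(G_b+s)u_1$. By Green's formula $G_b$ is symmetric for the form $[u,u']=\int_\Omega(E\cdot\bar E'-B\cdot\bar B')$. Thus $[u,u]=[u_1,(G_b+s)u]=0$, and again $\|E\|=\|H\|$. In both cases \eqref{balance} and Lemma \ref{poisson} give
$$
\int_\Gamma\gamma^{-1}|E_{tan}|^2=2\sigma\|E\|^2\le(1+C/\sigma)\bigl(\|E_{tan}\|_\Gamma^2+\|E_{nor}\|_\Gamma^2\bigr).
$$
As $\min\gamma^{-1}>1$, the first assertion follows. Next, for $f\in H^1(\Gamma)$,
\begin{equation}\label{coerc}
\re\bigl(\bar\omega\langle P_\gamma f,f\rangle_\Gamma\bigr)=\sigma h\int_\Gamma\bigl(|h\nabla_\Gamma f|^2+(1-\gamma^2)|f|^2\bigr)\ge c\sigma h\|f\|_\Gamma^2 .
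\end{equation}
For $f=E_{nor}$ the left hand side is $O(1/\sigma)$ by \eqref{ap1} and \eqref{ap2}.
\end{proof}

Fix this eigenfunction, put $w=E_{nor}|_\Gamma$, and extend $E$ by zero to $K$. We now know that $\sigma h$ is small, $\tau>0$ and $\omega^2=-1+O(\sigma h)$. With $P=-h^2\Delta_\Gamma+\gamma^2-1$ we have $P_\gamma-P=O(1/\sigma)$, so
\begin{equation}\label{basic}
\|E\|_{H^1_h(\Omega)}\le C\sigma^{-1/2},\qquad h\|\nabla E\|_\Gamma\le C,\qquad\|Pw\|_{H_h^{-1}(\Gamma)}\le C/\sigma .
\end{equation}

Near $\Gamma$ use the coordinates $x=y'+y_1\nu(y')$, $y'\in\Gamma$, with dual variables $(\eta_1,\eta')$. The principal symbol of $-h^2\Delta$ is $\eta_1^2+r(y,\eta')$. That of $P$ is $p=r_0+\gamma^2-1$, where $r_0=r|_{y_1=0}$. The relation $\xi=\eta'+\gamma\nu$ identifies the smooth compact hypersurface
$$\Sigma=\{p=0\}\subset T^*\Gamma$$
with the set of Brewster vectors.

We use the standard $h$-pseudodifferential calculus \cite{DS,Z}. A symbol is called \emph{regular} if it stays in a bounded subset of one of the usual classes $S^k$. For $1\le\Theta\le\log(1/h)$ let $S_\Theta$ be the class of symbols with $|\pa^\alpha a|\le C_\alpha\Theta^{|\alpha|}$. In fixed coordinates, if $a\in S_\Theta$ is supported in a fixed compact set and $b$ is regular, then on $L^2$
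\begin{equation}\label{calc}
\begin{gathered}
\Op(a)\Op(b)=\Op(ab)+O(h\Theta),\\
[\Op(b),\Op(a)]=-\ii h\Op(\{b,a\})+O(h^2\Theta^2).
\end{gathered}
\end{equation}
Two operators with symbols in $S_\Theta$ whose supports are at distance at least $c/\Theta$ have product $O(h^\infty)$. The Weyl quantization on $\R^3$ is denoted by $b^W$.

The next proposition says that $E$ cannot be too small at the beginning of the Brewster rays.

\begin{proposition}\label{lower}
Let $\phi_1,\dots,\phi_J\in C_0^\infty(T^*\Gamma)$ be supported over coordinate charts, with $\sum\phi_j=1$ near $\Sigma$. There are $\Theta_0,\kappa,C>0$ such that for $\Theta_0\le\Theta\le\min\{\kappa\sigma,\log(1/h)\}$ we have
\begin{equation}\label{low}
\sigma^{1/2}h\le C\sum_j\|b_j^WE\|_{L^2(\R^3)},
\end{equation}
where the symbols $b_j\in S_\Theta$ have the following property. Every $(x,\xi)\in\supp b_j$ satisfies $d(x)\ge1/\Theta$ and lies within $C/\Theta$ of a Brewster vector $m$ with $\dist(m,\supp\phi_j)\le C/\Theta$.
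\end{proposition}

\begin{proof}
Take $\chi_0\in C_0^\infty((-1,1);[0,1])$ equal to $1$ near $[0,\max(1-\gamma^2)]$, and set
$$
\rho=\chi_0(r)\sqrt{r+\omega^2}+(1-\chi_0(r))\sigma h,\qquad\mu=\chi_0(r)\sqrt{1-r},
$$
where $\re\sqrt{r+\omega^2}>0$. These symbols are regular of order $0$, and so is $(\rho-\ii\mu)/(\sigma h)$. Since $\re\sqrt{r+\omega^2}\ge\re\omega$, we have $\re\rho\ge\sigma h$. Let $\chi\in C_0^\infty(-1,1)$ be equal to $1$ near $0$, and put
$$
F=(h\pa_\nu+\Op(\rho))E|_\Gamma,\qquad Q_j=\Op(\phi_j\chi(\Theta p)),\qquad Q=\sum_jQ_j ,
$$
each $Q_j$ being quantized in its own chart.

\emph{Step 1.} The function $\Theta^{-1}(1-\chi(\Theta p))/p$ belongs to $S_\Theta$ and is regular of order $-2$ away from $\Sigma$. Hence by \eqref{basic}
$$\|(I-Q)w\|_\Gamma\le C\Theta/\sigma+Ch^{1/2},$$
and $\|Qw\|_\Gamma\ge c$ for small $\kappa$. By \eqref{bc}, $\nu\cdot F=(\Op(\rho)-\omega\gamma)w+O(h)$ in $L^2(\Gamma)$. Commuting with $Q$ we get
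$$\|(\Op(\rho)-\omega\gamma)Qw\|_\Gamma\le\|QF\|_\Gamma+C\Theta h.$$
Apply $\Op(\rho)+\omega\gamma$. Near $\Sigma$ the principal symbol of $P_\gamma$ is $\rho^2-\omega^2\gamma^2$, so $\|P_\gamma Qw\|_\Gamma\le C\|QF\|_\Gamma+C\Theta h$. Now \eqref{coerc} with $f=Qw$ gives
\begin{equation}\label{step1}
\sigma h\le C\sum_j\|Q_jF\|_\Gamma+C\Theta h .
\end{equation}

\emph{Step 2.} Write $dx=\mathcal J\,dy_1dS(y')$ and $u=\mathcal J^{1/2}E$. With primes denoting $\pa_{y_1}$,
\begin{equation}\label{ode}
h^2u''=(R(y_1)+\omega^2)u,
\end{equation}
where $R(y_1)$ is a differential operator on $\Gamma$ with principal symbol $r$. Let $A=\Op(\rho+h\rho_1)$. Since $\rho$ is elliptic near $\Sigma$, we can choose a regular compactly supported $\rho_1$ so that
$$A^2-hA'-R-\omega^2=O(h^2)$$
microlocally near $\Sigma$, for small $y_1$. Fix $j$ and solve $q'=\{\mu,q\}$, $q|_{y_1=0}=\phi_j\chi(\Theta p)$. For $0\le y_1\le2/\Theta$ the symbol $q$ belongs to $S_\Theta$ and is supported within $C/\Theta$ of both $\Sigma$ and $\supp\phi_j$. By \eqref{calc},
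$$h\Op(q')-[A,\Op(q)]=O(\sigma\Theta h^2).$$
Thus $f=\Op(q)(hu'+Au)$ satisfies
$$
\|hf'-Af\|_\Gamma\le C\sigma\Theta h^2k(y_1),\qquad k=\|u\|_\Gamma+\|hu'\|_\Gamma .
$$
The sharp G\aa rding inequality gives $\re\langle Af,f\rangle_\Gamma\ge\frac12\sigma h\|f\|_\Gamma^2$, and $\|k\|_{L^2}\le C\sigma^{-1/2}$ by \eqref{basic}. By Gronwall's lemma,
$$
\|f(0)\|_\Gamma\le\|f(y_1)\|_\Gamma+C\sigma\Theta h\int_0^{y_1}e^{-\sigma t/2}k(t)\,dt\le\|f(y_1)\|_\Gamma+C\Theta h .
$$
Also $f(0)=Q_jF+O(h)$. Averaging with a fixed nonzero $\chi_1\in C_0^\infty(1,2)$, we obtain
\begin{equation}\label{step2}
\|Q_jF\|_\Gamma\le C\Theta^{1/2}\|\chi_1(\Theta y_1)f\|_{L^2(\R\times\Gamma)}+C\Theta h .
\end{equation}

\emph{Step 3.} Let $\theta\in C_0^\infty(0,\infty)$ be equal to $1$ near $[\min\gamma,1]$, and let $\tilde q=\chi_1(\Theta y_1)q$. On $\supp\tilde q$ we have $\rho=\ii\gamma+O(1/\Theta)$, and
$$
\tilde q\,(\ii\eta_1+\rho)=\frac{\tilde q\,(1-\theta(\eta_1))}{\rho-\ii\eta_1}\,(\eta_1^2+r+\omega^2)+b_0,\qquad b_0=\tilde q\,\theta(\eta_1)(\ii\eta_1+\rho).
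$$
The fraction belongs to $\langle\eta\rangle^{-1}S_\Theta$. Cut $u$ off outside a fixed collar and extend it evenly in $y_1$. Equation \eqref{ode} still holds within distance $1/\Theta$ of $\supp\tilde q$. Therefore
$$
\|\chi_1(\Theta y_1)f\|_{L^2}\le\|\Op(b_0)u\|_{L^2}+C\Theta h\|u\|_{H^1_h}\le\|\Op(b_0)u\|_{L^2}+C\Theta h\sigma^{-1/2}.
$$
In Cartesian coordinates $\Op(b_0)u=b_j^WE+O(h^\infty)$, where $b_j\in S_\Theta$ is supported in the image of $\supp b_0$. The symbol $|\xi|^2+\omega^2=|\xi|^2-1+O(h^{1/2})$ has modulus at least $c/\Theta$ when $||\xi|-1|\ge1/\Theta$. By the elliptic parametrix we may cut $b_j$ off to $||\xi|-1|\le2/\Theta$, with an error $O(h^\infty)$. On the remaining support $\eta_1>0$ and $\eta_1^2=1-r+O(1/\Theta)=\gamma^2+O(1/\Theta)$. This gives the support property.

Since $\Theta\le\sigma$, \eqref{step2} now yields $\|Q_jF\|_\Gamma\le C\sigma^{1/2}\|b_j^WE\|_{L^2}+C\Theta h$. Insert this in \eqref{step1}. For small $\kappa$ the term $C\Theta h$ is absorbed, and \eqref{low} follows.
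\end{proof}

\begin{lemma}\label{prop}
Let $b$ be one of the symbols $b_j$, let $b_t(x,\xi)=b(x-t\xi,\xi)$, and let $0<T\le\infty$. Suppose that
\begin{equation}\label{free}
d(x+t\xi)\ge1/\Theta\qquad\text{for }(x,\xi)\in\supp b,\quad0\le t<T .
\end{equation}
Then $\|b^WE\|_{L^2}\le Ce^{-\sigma T}\|b_T^WE\|_{L^2}+Ch^2$, the first term being absent if $T=\infty$. Moreover, $\|b_T^WE\|_{L^2}\le C\sigma^{-1/2}$.
\end{lemma}

\begin{proof}
We have exactly $b_t^W=e^{\ii th\Delta/2}b^We^{-\ii th\Delta/2}$. With \eqref{basic} this gives the last assertion. The distribution $f_0=(\omega^2-h^2\Delta)E$ is supported on $\Gamma$ and bounded in $H_h^{-2}(\R^3)$. The seminorms of $b_t$ in $S_\Theta$ grow polynomially in $t$, so \eqref{free} implies $\|b_t^Wf_0\|_{L^2}\le Ch^3(1+t)^M$ for some fixed $M$. Put
$$z(t)=b^W\exp\Bigl(\frac{\ii t}{2h}(\omega^2-h^2\Delta)\Bigr)E .$$
As $\im\omega^2=2\sigma\tau h^2$,
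$$
\|z(t)\|_{L^2}=e^{-\sigma\tau ht}\|b_t^WE\|_{L^2},\qquad\|z'(t)\|_{L^2}=(2h)^{-1}e^{-\sigma\tau ht}\|b_t^Wf_0\|_{L^2}.
$$
Integrate over $(0,T)$ and use $\sigma\tau h\ge\sigma-\sigma^3h^2\ge\sigma-1$. The constant in the first term is uniform for bounded $T$.
\end{proof}

To verify \eqref{free} we make two observations, valid for large $\Theta$. First, there is a fixed $t_1\in(0,\ell/2)$ such that $d(x+t\xi)$ increases on $[0,t_1]$ for $(x,\xi)\in\supp b_j$. Secondly, if $m=(x_m,\xi_m)$ is the nearby Brewster vector given by Proposition \ref{lower}, then
\begin{equation}\label{compare}
d(x+t\xi)\ge d(x_m+t\xi_m)-C(1+t)/\Theta .
\end{equation}
Since $\Sigma$ is compact and $K$ is bounded, $d(x_m+t\xi_m)\ge ct$ for $0\le t<\ell/2$, also when $\ell=\infty$. So \eqref{free} holds with $T=\ell/2$ if $\Theta$ is a large constant.

If $\ell=\infty$, then \eqref{low} and Lemma \ref{prop} give $\sigma^{1/2}h\le Ch^2$, which is impossible for large $\sigma_0$. \emph{This proves Theorem \ref{main} for $\ell=\infty$.} From now on $\ell<\infty$. The same argument gives $\sigma h\le Ce^{-\ell\sigma/2}$, hence
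\begin{equation}\label{log}
\sigma\le C\log(1/h).
\end{equation}
A shortest Brewster chord may end tangentially. To treat this case we need one more estimate.

\begin{lemma}\label{glancing}
There are $\ep,\delta>0$ with the following property. If $b\in S_\Theta$ is supported in a fixed compact subset of $\mathcal G=\{0<y_1<\delta,\ |r_0(y',\eta')-1|<\delta\}\subset T^*\Omega$, then
$$\|b^WE\|_{L^2}\le C\sigma^{-1/2}e^{-\ep\sigma}.$$
\end{lemma}

\begin{proof}
Choose $\psi\in C_0^\infty(\R;[0,1])$ with $\psi=1$ near $1$ and $\psi\chi_0=0$. Let $\Psi=\psi(-h^2\Delta_\Gamma)$. This is an $h$-pseudodifferential operator of order $-\infty$ with $0\le\Psi\le I$. Let $\chi_2(y_1)$, $0\le\chi_2\le1$, be supported in the collar and equal to $1$ for small $y_1$. Define
$$U=e^{\ep\sigma\chi_2(y_1)\Psi}E,$$
where $\Psi$ acts on the Cartesian components, so that $U=E$ outside the collar. By \eqref{log}, $e^{\ep\sigma}\le h^{-1/2}$ for small $\ep$. If $D$ is a semi-classical differential operator on $\Gamma$ with regular symbol and $0\le t\le\ep\sigma$, Taylor's formula gives on $L^2(\Gamma)$
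$$
e^{t\Psi}De^{-t\Psi}-D=t[\Psi,D]+O(t^2h^2e^t)=O(\ep\sigma h).
$$
The same conjugation turns $\pa_{y_1}$ into $\pa_{y_1}-\ep\sigma\chi_2'\Psi$. Conjugating the equations $h^2LE=0$ and \eqref{bc}, we see that for $\sigma\ge1/\ep$ the field $U$ is a $C\ep$-solution, with $C$ independent of $\ep$.

Let $Q_0=\chi_0(-h^2\Delta_\Gamma)$. The operator $P$ is elliptic on the support of $1-\chi_0(r_0)$. So \eqref{ap3} and \eqref{ap2} give
$$
\|U\|_\Gamma\le C\|Q_0U_{nor}\|_\Gamma+C\ep\|U\|_\Gamma\le C\|Q_0U\|_\Gamma+C'\ep\|U\|_\Gamma .
$$
But $Q_0U=Q_0E$. Fixing $\ep$ small we get $\|U\|_\Gamma\le C$, and then $\|U\|\le C\sigma^{-1/2}$ by \eqref{ap1}.

Take $\delta$ small and $\psi_1\in C_0^\infty(\{\psi=1\})$ equal to $1$ on $[1-\delta,1+\delta]$. For $0<y_1<\delta$ we have
$$\psi_1(-h^2\Delta_\Gamma)E=e^{-\ep\sigma}\psi_1(-h^2\Delta_\Gamma)U.$$
The operator $\psi_1(-h^2\Delta_\Gamma)$ equals the identity microlocally in $\mathcal G$, modulo $O(h^\infty)$. This error is negligible by \eqref{log}.
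\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the case $\ell<\infty$]
To each $m=(x_m,\xi_m)\in\Sigma$ we attach a neighborhood $V\subset\Sigma$ and a time $T$. In both cases below, $b$ is the symbol associated with a cut-off $\phi$ such that $\supp\phi\cap\Sigma\subset V$, and $\Theta$ is large.

\emph{Case 1: $x_m+\ell\xi_m\notin\Gamma$, or the ray meets $\Gamma$ transversally at this point.} For all $(x,\xi)$ in a small $V$,
$$d(x+t\xi)\ge c(\ell-t),\qquad t_1\le t\le\ell .$$
Indeed, in the transversal case the distance decreases at a rate at least $c$ for $t$ near $\ell$, and it is positive for $t<\ell$ by the definition of $\ell$. For the other values of $t$, and when $x_m+\ell\xi_m\notin\Gamma$, the estimate follows by continuity. By \eqref{compare}, condition \eqref{free} holds with $T=\ell-C_1/\Theta$. So Lemma \ref{prop} gives
\begin{equation}\label{final}
\|b^WE\|_{L^2}\le Ce^{C_1\sigma/\Theta}\sigma^{-1/2}e^{-\ell\sigma}+Ch^2 .
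\end{equation}

\emph{Case 2: the ray is tangent to $\Gamma$ at $x_m+\ell\xi_m$.} At this point $y_1=0$ and $r_0=1$. Fix $T\in(\ell-\ep,\ell)$, $T>t_1$, with $(x_m+T\xi_m,\xi_m)\in\mathcal G$. If $V$ is small, then \eqref{free} holds and $\supp b_T$ lies in a fixed compact subset of $\mathcal G$. Lemmas \ref{prop} and \ref{glancing} give \eqref{final} again.

Cover $\Sigma$ by finitely many such neighborhoods and choose the $\phi_j$ accordingly. Take $\Theta=\kappa_1\sigma$, where $\kappa_1\le\kappa$ is a constant so small that $\Theta\le\log(1/h)$. This is possible by \eqref{log}. From \eqref{low} and \eqref{final} we obtain $\sigma h\le Ce^{-\ell\sigma}$, that is, $\sigma e^{\ell\sigma}\le C|s|$.
\end{proof}

\section{Appendix}

We treat two obstacles invariant under the rotations $\mathcal R_\varphi$ about the $x_3$-axis. We keep the notation of Section 2 only, and write $\varrho=\sqrt{x_1^2+x_2^2}$. A field has \emph{order $n$} if $E(\mathcal R_\varphi x)=e^{\ii n\varphi}\mathcal R_\varphi E(x)$. If $\gamma$ is invariant, $g$ has order $n$ and $-s$ is not an eigenvalue, then the solution of \eqref{bvp} has order $n$, by uniqueness.

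\subsection{A perforated shell}
Let $S_k=\{|x|=k\}$, $k=1,2$, and fix constants
$$0<\gamma_1<1,\qquad\gamma_2>0,\qquad0<\varrho_0<\varrho_1<\sqrt{1-\gamma_1^2}.$$
Let $K\subset\{1<|x|<2\}$ be an invariant obstacle which coincides with this shell in $\{\varrho\ge\varrho_0\}$. One obtains such an obstacle by drilling a channel along the axis and rounding the edges. Let $\gamma$ be invariant and equal to $\gamma_k$ on $S_k\cap\{\varrho\ge\varrho_0\}$.

\begin{proposition}\label{shell}
For every large integer $n$ there is an eigenvalue $\lambda_n$ with
$$
\im\lambda_n=\frac n{\sqrt{1-\gamma_1^2}}+O(1),\qquad\re\lambda_n=-\frac1{2\gamma_1}\log\frac n{\log n}+O(1).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: separation of variables.} The sets $\{|x|<1\}$ and $\{|x|>2\}$ lie in $\Omega$. Orient $S_1$ and $S_2$ by the normals $\nu$ pointing into them. For $l\ge n$ let
$$U_l=\frac{\nabla_{\mathbb S^2}Y_l^n}{\sqrt{l(l+1)}},\qquad V_l=\frac x{|x|}\wedge U_l.$$
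In each of the two sets the solutions of order $n$ are sums of modes for which $E$ or $H$ is a multiple of $r^{-1}\psi(r)V_l$, $r=|x|$ (see \cite[Chapter 2]{KH}). Here
$$\psi''=\bigl(s^2+l(l+1)r^{-2}\bigr)\psi,$$
with $\psi=\sqrt r\,I_{l+1/2}(sr)$ for $k=1$ and $\psi=\sqrt r\,K_{l+1/2}(sr)$ for $k=2$. Set $m_{k,l}(s)=-\pa_\nu\psi/(s\psi)$ at $r=k$. Since $\nu\wedge\curl(r^{-1}\psi V_l)=-r^{-1}(\pa_\nu\psi)V_l$, the traces on $S_k$ have the form
\begin{equation}\label{modes}
-\nu\wedge H=\sum_{l\ge n}(a_lU_l+b_lV_l),\qquad E_{tan}=\sum_{l\ge n}(m_{k,l}\,a_lU_l+m_{k,l}^{-1}\,b_lV_l).
\end{equation}
An integration by parts over $(0,1)$ or $(2,\infty)$ gives
\begin{equation}\label{herglotz}
m_{k,l}|\psi(k)|^2=\int\Bigl(s^{-1}\bigl(|\psi'|^2+l(l+1)r^{-2}|\psi|^2\bigr)+s|\psi|^2\Bigr)dr .
\end{equation}
So for $\re s>0$ we have $\psi(k)\neq0$, and $m_{k,l}$ is holomorphic with positive real part. Up to a factor independent of $r$, $\psi$ is a function of $sr$. Hence
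\begin{equation}\label{riccati}
\frac{dm_{k,l}}{ds}=(-1)^{k-1}k\Bigl(1+\frac{l(l+1)}{k^2s^2}-m_{k,l}^2\Bigr).
\end{equation}

\emph{Step 2: a root of $m_{1,n}=\gamma_1$.} Let $\tau_n=(n(n+1)/(1-\gamma_1^2))^{1/2}$ and $s=\ii\tau_n+z$, where $0\le\re z\le\gamma_1^{-1}\log n$ and $|\im z|\le\pi/\gamma_1+1$. Put $p=(1+n(n+1)s^{-2})^{1/2}$. Then
$$p=\gamma_1+c_nz+O(|z|^2n^{-2}),\qquad|c_n|\asymp1/n,\qquad p'=O(1/n).$$
The function $R=(m_{1,n}-p)/(m_{1,n}+p)$ is bounded, because $\re m_{1,n}\ge0$. At $z=0$ the value of $m_{1,n}$ is purely imaginary or infinite, so $|R(0)|=1$. By \eqref{riccati}, $R'=-2pR+\frac{p'}{2p}(R^2-1)$. Integrating along $[0,z]$ we get
$$R(z)=R(0)e^{-2\gamma_1z}(1+o(1))+O(1/n).$$
The equation $m_{1,n}=\gamma_1$ reads $R=(\gamma_1-p)/(\gamma_1+p)$. Choose $z_n$ with $|\im z_n|\le\pi/\gamma_1$ and
$$R(0)e^{-2\gamma_1z_n}=-\frac{c_n\log n}{4\gamma_1^2}.$$
Then $z_n=\frac1{2\gamma_1}\log\frac n{\log n}+O(1)$. On $|z-z_n|\le1$ our equation, divided by $R(0)e^{-2\gamma_1z_n}$, becomes $e^{-2\gamma_1(z-z_n)}-1+o(1)=0$. By Rouch\'e's theorem there is $s_n=\ii\tau_n+z_n+O(1)$ with $m_{1,n}(s_n)=\gamma_1$. Let $D_n=\{|s-s_n|\le1\}$.

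\emph{Step 3: a good circle.} We claim that on some circle $\mathcal C_n\subset D_n$ centered at $s_n$,
\begin{equation}\label{circle}
|m_{k,l}(s)-\beta|\ge e^{-C\log^2n}\qquad\text{for }k=1,2,\quad\beta=\gamma_k^{\pm1},\quad l\ge n .
\end{equation}
For $l>n^2$ this holds in all of $D_n$, since \eqref{herglotz} gives $\re m_{k,l}\ge c\sigma l/n^2\ge c\log n$.

Let $n\le l\le n^2$. The function $f=(m_{k,l}-\beta)/(m_{k,l}+\beta)$ is bounded by $1$ for $\re s>0$. There is $s_*\in D_n$ with $|f(s_*)|\ge1/n$. Otherwise $m_{k,l}-\beta$ and its derivative would be $O(1/n)$ at $s_n$, which contradicts \eqref{riccati} because $|\im(l(l+1)s_n^{-2})|\ge c(\log n)/n$.

We use the minimum modulus theorem \cite[Chapter I, Theorem 11]{L}: if $F$ is holomorphic with $|F|\le M$ in $|z|\le4e$, $F(0)=1$ and $0<\eta<1$, then
$$\log|F|\ge-\Bigl(2+\log\frac{3e}{2\eta}\Bigr)\log M$$
in $|z|\le2$, outside discs whose radii have sum at most $8\eta$. Apply it to $F(z)=f(s_*+z)/f(s_*)$ with $M=n$ and $\eta=n^{-3}$. There are at most $4n^2$ functions $f$, so the radii of all exceptional discs have sum $O(1/n)$. Some circle $\mathcal C_n$ avoids them, and \eqref{circle} follows from $|m_{k,l}-\beta|\ge\beta|f|$.

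\emph{Step 4: decay near the axis.} Let $s\in D_n$, and let $(E,H)$ be a solution of \eqref{bvp} of order $n$, with $g=0$ for $\varrho\le\varrho_1$. Put $\M=\|E_{tan}\|_\Gamma+\|H_{tan}\|_\Gamma$. By \eqref{poynting}, $\|E\|+\|H\|\le C\M$. We show that
\begin{equation}\label{agmon}
\|(E,H)\|_{L^2(\mathcal S\cap\{\varrho\le\varrho_0\})}\le Ce^{-c\sqrt n}\M,\qquad\mathcal S=\Gamma,\ S_1,\ S_2 .
\end{equation}
Let $W=e^{\sqrt n(\varrho_1-\varrho)_+}-1$, so that $|\nabla W|\le\sqrt n(W+1)$, and let $Y=\|\nabla(WE)\|$. The functions $E_3$ and $E_1\pm\ii E_2$ have angular frequencies $n$ and $n\pm1$. Together with the trace inequality this gives
\begin{equation}\label{hardy}
\|WE\|\le\frac{\varrho_1}{n-1}Y,\qquad\|WE\|_{L^2(\mathcal S)}^2\le\frac CnY^2 .
\end{equation}
From $LE=0$ we get
$$Y^2+\re(s^2)\|WE\|^2=\bigl\||\nabla W|E\bigr\|^2-\re\int_\Gamma W^2\pa_\nu E\cdot\bar E .$$
Insert \eqref{bc}, integrate the term containing $\nabla_\Gamma E_{nor}$ by parts, and use \eqref{divtan}. In the real part $s$ enters only through $\sigma=O(\log n)$. So the boundary term is at most $C\sqrt n(\|WE\|_\Gamma^2+\|E_{tan}\|_\Gamma^2)$. Since $|s|\varrho_1/(n-1)\le1-c$, \eqref{hardy} yields $Y^2\le Cn\M^2$, and then $\|WE\|_{L^2(\mathcal S)}\le C\M$. By duality the same holds for $H$. This proves \eqref{agmon}.

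\emph{Step 5: conclusion.} Suppose that $-D_n$ contains no eigenvalue. Let $g=\chi(\varrho)U_n$ on $S_1\cap\Gamma$ and $g=0$ elsewhere, where $\chi$ is a fixed cut-off vanishing for $\varrho\le\varrho_1$ and equal to $1$ near $\varrho=1$. Solve \eqref{bvp} for $s\in D_n$ and put $g_k=(E_{tan}+\gamma_k\nu\wedge H)|_{S_k}$. Then $g_k=g$ for $\varrho>\varrho_0$, while for $\varrho\le\varrho_0$ the field $g_k$ is controlled by \eqref{agmon}. For $s\in\mathcal C_n$, \eqref{modes}, \eqref{circle} and \eqref{agmon} give
$$\M\le Ce^{C\log^2n}\bigl(1+e^{-c\sqrt n}\M\bigr).$$
Hence $\M\le Ce^{C\log^2n}$ on $\mathcal C_n$, and also at $s_n$ by the maximum principle. The unit vectors $U_n\in L^2(S_1)$ concentrate on the equator, as $|Y_n^n|$ is proportional to $\varrho^n$. Therefore \eqref{agmon} implies $\langle g_1,U_n\rangle_{L^2(S_1)}=1+o(1)$ at $s=s_n$. But this scalar product vanishes by \eqref{modes}, since $m_{1,n}(s_n)=\gamma_1$.

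So $-D_n$ contains an eigenvalue for large $n$. Its complex conjugate is the required $\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For a constant $\gamma<1$ take $\gamma_1=\gamma_2=\gamma$ in Proposition \ref{shell}. For a constant $\gamma>1$ use duality. This proves the second assertion.

For the first, fix $K$ as above, coinciding with the shell for $\varrho\ge1/4$. Let $\ell_0>0$ be the value of $\ell$ for this obstacle and $\gamma\equiv1/2$. Take $\gamma_1<\frac12\min\{1,\ell_0\}$ and $\gamma_2=\varrho_0=1/2$. Choose an invariant $\gamma$ with $\gamma_1\le\gamma\le1/2$, equal to $\gamma_1$ on $S_1\cap\{\varrho\ge1/2\}$ and to $1/2$ outside $S_1\cap\{\varrho\ge1/3\}$.

A Brewster ray starting at $x\in S_1\cap\{\varrho\ge1/3\}$ stays in the open unit ball for $0<t<2\gamma(x)$. The other Brewster rays do not return to $\Gamma$ before the time $\ell_0$. A Brewster ray starting on $S_1$ in the equatorial plane returns at the time $2\gamma_1$. Thus $\ell=2\gamma_1$, and Proposition \ref{shell} gives $|\re\lambda_n|e^{\ell|\re\lambda_n|}\asymp n\asymp|\lambda_n|$.
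\end{proof}

\subsection{The torus}
Let $K$ and $\gamma\equiv1$ be as in Theorem \ref{torus}. Write $\zeta=\zeta_{m,n}$ and $N=|\zeta|$. Suppose that $|\arg\zeta|\le\pi/4-\delta$, that $N$ is large and that $|s-\zeta^2|\le N^{1/2}$. Then $\sigma\asymp|s|\asymp N^2$ and $m=O(N)$. Constants may depend on $\delta$. Use the coordinates
$$x=(R\cos\varphi,R\sin\varphi,-e^t\sin y),\qquad R=a+e^t\cos y,$$
where $y\in\mathbb T=\R/2\pi\Z$, $0\le t\le2t_0$ and $e^{2t_0}<a$. The metric is $e^{2t}(dt^2+dy^2)+R^2d\varphi^2$. The orthonormal frame $(e_t,e_y,e_\varphi)$ is direct, and $e_t=\nu$ on $\Gamma=\{t=0\}$. Set
$$k=e^t/R,\qquad\beta=\pa_yR/R,\qquad q=a/(2R).$$
For these functions, and for the unknowns below, a subscript $0$ denotes the value at $t=0$. Let
$$b=\sqrt{2q_0},\qquad\Phi(y)=\int_0^y(\zeta b-mk_0)\,dy.$$
Since $\Phi(2\pi)=\zeta I_2-mI_1=2\pi\ii n$, the function $e^\Phi$ is periodic. Take
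$$g=s^{-2}e^{\Phi-\ii m\varphi}(e_y-\ii e_\varphi).$$

Assume that $-s$ is not an eigenvalue and solve \eqref{bvp}. Since $-\ii\nu\wedge g=g$, the pair $(\ii H,-\ii E)$ solves the same problem. Hence $H=-\ii E$ and $\curl E=\ii sE$. Define functions $p,v,w$ of $(t,y)$ by
$$(E_y+\ii E_\varphi,\ E_t,\ E_y-\ii E_\varphi)=e^{\Phi-\ii m\varphi}(p,v,w).$$
The boundary condition becomes $p_0=s^{-2}$. The components of $e^t\curl E$ are
$$(\pa_y+\beta)E_\varphi-k\pa_\varphi E_y,\qquad k\pa_\varphi E_t-(\pa_t+1-2q)E_\varphi,\qquad(\pa_t+1)E_y-\pa_yE_t .$$
So, with $D_\pm=\pa_y+\Phi'\pm mk$,
\begin{align}
(\pa_t-se^t+1-q)p+qw&=D_+v,\label{t1}\\
(\pa_t+se^t+1-q)w+qp&=D_-v,\label{t2}\\
(D_++\beta)w-(D_-+\beta)p&=2se^tv.\label{t3}
\end{align}
Introduce the norms $|f|_{-j}=\|(1-N^{-2}\pa_y^2)^{-j/2}f\|_{L^2(\mathbb T)}$, and put
$$\M=|w_0|_0+N^{-4},\qquad D=\pa_y+\zeta b,\qquad\mathcal L=D(D+\beta_0)-sb^2 .$$

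\begin{proposition}\label{reduce}
We have $|\mathcal Lw_0+4|_{-4}\le C\M$ and $\M\le C(|w_0|_{-4}+N^{-4})$.
\end{proposition}

\begin{proof}
Let $\psi=\frac\sigma4\min\{t,t_0\}-\chi(t)\re\Phi$, where $\chi=1$ on $[0,t_0]$ and $\chi=0$ near $2t_0$. Extend $\psi$ to $\Omega$ by a constant. Then $|\nabla\psi|\le\sigma/2$. Multiplying \eqref{poynting} by $e^{2\psi}$ and integrating the real part, we get $\sigma\|e^\psi E\|^2\le C\|e^\psi E_{tan}\|_\Gamma^2$. Thus
\begin{equation}\label{layer}
\|e^{\sigma t/4}(p,v,w)\|_{L^2((0,t_0)\times\mathbb T)}\le CN^{-1}\M .
\end{equation}
For functions supported in $\{t<t_0\}$ write $f=\OO_j(N^\alpha)$ if
$$\int_0^\infty(N^2t)^{2i}|f(t)|_{-j}^2\,dt\le C_iN^{2\alpha-2}\M^2\qquad\text{for all }i\ge0 .$$
Multiply $p,v,w$ by a cut-off in $t$, equal to $1$ near $0$ and supported in $[0,t_0)$, and keep the same letters. By \eqref{layer}, $p,v,w=\OO_0(1)$. The errors created in \eqref{t1} and \eqref{t2} are $\OO_0(N^{-\alpha})$ for all $\alpha$. We use three rules.
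\begin{itemize}
\item[(a)] The operators $\pa_y,D,D_\pm$ map $\OO_j(N^\alpha)$ to $\OO_{j+1}(N^{\alpha+1})$.
\item[(b)] Multiplication by a fixed smooth function preserves $\OO_j(N^\alpha)$. It gains a factor $N^{-2}$ if the function vanishes at $t=0$.
\item[(c)] If $(\pa_t-s)f=\OO_j(N^\alpha)$, then $f=\OO_j(N^{\alpha-2})$ and $|f(0)|_{-j}\le CN^{\alpha-2}\M$.
\end{itemize}
Rule (c) follows from $f(t)=-\int_t^\infty e^{-s(t'-t)}(\pa_t-s)f(t')\,dt'$.

\emph{The first estimate.} By \eqref{t3}, $v=\OO_1(N^{-1})$. Then \eqref{t1} and \eqref{t2} show that $(\pa_t-s)p$ and $(\pa_t+s)w$ are $\OO_2(1)$. Hence $p=\OO_2(N^{-2})$. Since $D_+=D+m(k-k_0)$, equations \eqref{t3} and \eqref{t1} now give
$$2sv=(D+\beta_0)w+\OO_3(N^{-1}),\qquad(\pa_t-s)p=Dv-q_0w+\OO_2(N^{-2}).$$
Thus $2s(\pa_t-s)p=\mathcal Lw+\OO_4(1)$. On the other hand $(\pa_t-s)\mathcal Lw=-2s\mathcal Lw+\OO_4(N^2)$. Therefore
$$(\pa_t-s)(4s^2p+\mathcal Lw)=\OO_4(N^2),$$
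and the first estimate follows from (c).

\emph{The second estimate.} Write the system as
$$(\pa_t-s)p-\pa_yv=f_1,\qquad2sv-\pa_y(w-p)=f_2,\qquad(\pa_t+s)w-\pa_yv=f_3,$$
with $f_1,f_2,f_3=\OO_0(N)$. More precisely, $f_1=(\Phi'+mk)v+\OO_0(1)$. Substituting $v$ from the middle equation we get
\begin{equation}\label{f1}
f_1=\pa_yf_4+f_5,\qquad f_4=\OO_0(N^{-1}),\quad f_5=\OO_0(1).
\end{equation}
Expand in Fourier series in $y$, with frequency $\xi\in\Z$. Put $\mu=\sqrt{s^2+\xi^2}$, so that $\re\mu\ge\sigma$, and $\theta=\ii\xi/(s+\mu)$. Using $\theta^2=(s-\mu)/(s+\mu)$ one checks that
$$(\pa_t-\mu)(\hat p+\theta^2\hat w)=\hat f_1+\theta\hat f_2+\theta^2\hat f_3 .$$
For $\xi\ne0$ we have $\hat p_0(\xi)=0$, and hence
$$|\hat w_0(\xi)|\le CN^{-1}\|\theta^{-2}\hat f_1+\theta^{-1}\hat f_2+\hat f_3\|_{L^2(\R^+_t)},\qquad|\theta|^{-1}\le C\max\{1,N^2/|\xi|\}.$$
Let $1\le M\le N$. The frequencies $|\xi|\ge N^2$ contribute at most $C\M/N$ to $|w_0|_0$. For $MN\le|\xi|\le N^2$ we use \eqref{f1} together with $|\theta|^{-1}\le CN/M$ and $|\xi|\,|\theta|^{-2}\le CN^3/M$. These frequencies contribute at most $C\M/M$. Thus
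$$|w_0|_0\le(1+M^2)^2|w_0|_{-4}+C\M/M,$$
and it remains to fix $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Put $z=(s-\zeta^2)/(2\zeta)=O(N^{-1/2})$ and $\alpha=\frac{b'}{2b}+\frac{\beta_0}2-zb$. Then
$$\mathcal L=(\pa_y+2\zeta b+\beta_0-\alpha)(\pa_y+\alpha)+(\beta_0-\alpha)'-(\beta_0-\alpha)\alpha .$$
We have $\re\zeta\ge cN$ and $b\ge c$, and conjugation by $(1-N^{-2}\pa_y^2)^{-2}$ changes $b$ by an operator of norm $O(1/N)$. Taking the real part of the scalar product, we see that the first factor is bounded below by $cN$ in the norm $|\cdot|_{-4}$. The second factor equals $e^{-\vartheta}(\pa_y-zI_2/(2\pi))e^\vartheta$, with $\vartheta$ periodic and bounded in $C^\infty$. So it is bounded below by $c|z|$. Consequently
\begin{equation}\label{odeest}
|\mathcal Lf|_{-4}\ge(c|s-\zeta^2|-C)|f|_{-4}.
\end{equation}

Let $M_1$ be a large constant and $N\ge M_1^2$. Suppose that the disc $|\lambda+\zeta^2|\le M_1$ contains no eigenvalue. For $|s-\zeta^2|=M_1$, Proposition \ref{reduce} and \eqref{odeest} give $\M\le C/M_1$, with $C$ independent of $M_1$ and $N$. Since $w_0$ is holomorphic in $s$, the same bound holds at $s=\zeta^2$. At this point
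$$\mathcal L=\pa_y(\pa_y+\beta_0)+\zeta(2b\,\pa_y+b'+b\beta_0).$$
The transpose of the operator multiplying $\zeta$ annihilates the fixed positive function $f_*=\sqrt{R_0/b}$. Hence $|\int_{\mathbb T}f_*\,\mathcal Lw_0\,dy|\le C\M$. The first estimate of Proposition \ref{reduce} now yields
$$4\int_{\mathbb T}f_*\,dy\le C\M\le C/M_1,$$
which is false for large $M_1$. So the disc contains an eigenvalue.

Finally, the points $\zeta_{m,n}$ form a lattice, so every open sector contains infinitely many of them. This gives the last assertion.
\end{proof}

\begin{remark}
Theorem \ref{sharp} establishes optimality in the class of all obstacles. For a particular obstacle the non-real eigenvalues may occupy a smaller region. We do not decide whether there can be infinitely many of them when $K$ is convex and $\gamma$ is nowhere equal to $1$.
\end{remark}

\end{document}
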